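\documentclass[journal,10pt]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{bbm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\qmax}{\bar q_{\max}}
\newcommand{\qmin}{\bar q_{\min}}

\begin{document}

\title{A Short Proof of the Coding Theorem for \\ Downlink Massive Random Access \\ and Its Finite de Finetti Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a theorem of Song, Attiah, and Yu, according to which one
common message can deliver exchangeable sources to $k$ active users out of
$n$, with an overhead above the joint entropy that is independent of $n$.
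Their result consists of two bounds on the message length and three bounds on
the Kullback-Leibler (KL) divergence between an exchangeable distribution and
a mixture of independent and identically distributed (i.i.d.) distributions.
We prove all five, with equal or better constants, by two short arguments.
Both length bounds come from a greedy codebook, an explicit message format,
and one use of Jensen's inequality. They differ only in the length of the
shortest label given to a codeword, and the second improves by one bit. All
three divergence bounds come from one pointwise inequality, which is proved
by sorting the factors of a likelihood ratio. The proofs need no
maximum-entropy inequality, no analysis of geometric mixtures, no method of
types, and no prior bound on hypergeometric distributions.
\end{abstract}

\begin{IEEEkeywords}
Massive random access, greedy covering, exchangeability, finite de Finetti theorem
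\end{IEEEkeywords}

\section{Introduction}

This paper is concerned with a base-station (BS) that holds one source symbol
for each of $k$ active users in a population of $n$. The BS knows who is
active, but an active user knows nothing about the activity of the others.
One message is broadcast, and every active user must extract its own symbol
from it. Song, Attiah, and Yu \cite{say} proved that for exchangeable sources,
the expected length of this message can be kept near the joint entropy no
matter how large $n$ is. The question here is how little is needed to prove
their theorem in full.

\subsection{Motivation and Problem Setting}

Let $\bX=(X_1,\cdots,X_k)$ have an \emph{exchangeable} distribution $p$, that
is, one unchanged by permuting the coordinates. For an i.i.d.\ mixture
distribution $q$, write
\begin{equation}
\label{eq:C}
C=\E\left[\log\frac{1}{q(\bX)}\right]=H(\bX)+D(p\|q).
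\end{equation}
The main coding theorem \cite[Theorem 1]{say} bounds the optimal expected
message length $R^*$ in two ways:
\begin{align}
R^*&<C+\log(C+1)+2, \label{eq:old1}\\
R^*&<C+\log\left(\log\frac{\qmax}{\qmin}+2\right)+4, \label{eq:old2}
\end{align}
where $\qmax$ and $\qmin$ are the supremum and the infimum of $q$ on the
support of $p$. The first bound gives a logarithmic overhead for i.i.d.\
sources. The second gives a constant overhead for uniform ones.

The proof in \cite{say} draws an infinite random codebook and bounds the
entropy of the index of the first suitable codeword. This index follows a
mixture of geometric distributions. For \eqref{eq:old1}, the argument is brief
and rests on a maximum-entropy inequality from \cite{sfrl}. For
\eqref{eq:old2}, a separate and longer argument partitions the source vectors
into dyadic classes and estimates divergences between geometric distributions
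within each class. The codebook is then fixed by concavity of entropy, and the
index is compressed by an optimal prefix-free code.

\subsection{Proposed Coding Scheme}

We write down the message and count its bits. Codewords are chosen greedily
and are labeled by the binary strings of length at least $b$, shortest first.
The BS sends the label of the first codeword that suits all active users,
preceded by a header saying by how much the label length exceeds $b$.

For example, let the sources be $k$ fair bits. A uniformly random binary
vector of length $n$ has the right entries at the active positions with
probability $2^{-k}$. Each new codeword can therefore be chosen to serve at
least a fraction $2^{-k}$ of the cases still unserved, so the first suitable
index $T$ has $\E[T]\le 2^k$. With $b=k$, the label has at most
$\log(T+2^k-1)$ bits, which is less than $k+1$ on average. Writing the excess
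over $k$ in unary takes less than two bits on average. The total is below
$k+3$ for every $n$.

For general sources, the estimate on $\E[T]$ becomes the weighted inequality
$\E[q(\bX)T]\le1$, and nothing else about $T$ is needed. Taking $b=0$ gives
\eqref{eq:old1}. Taking $b=\lfloor\log(1/\qmax)\rfloor$ gives \eqref{eq:old2}.

\subsection{Connection with Finite de Finetti Theorem}

To apply these bounds to an arbitrary exchangeable $p$, one needs an i.i.d.\
mixture $q$ with small $D(p\|q)$. This is the subject of finite de Finetti
theorems. Three such bounds appear in \cite[Theorems 2, 3, and 5]{say}. The
first is proved by counting collision-free samples, the second by the method
of types, and the third by invoking a theorem of Harremo\"es and Mat\'u\v{s}
\cite[Theorem 4.5]{hm} on hypergeometric distributions.

All three compare drawing from an urn without replacement and with
replacement. Up to a constant, the likelihood ratio is a product of $k$
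fractions, each recording how much of the drawn symbol is left in the urn.
Few of these fractions can be close to one, because each draw depletes its
symbol. Sorting them turns this observation into an inequality that contains
all three bounds.

\subsection{Related Work}

Encoding by the first matching codeword and bounding the logarithm of its
index by Jensen's inequality are taken from \cite{say}, whose scheme builds on
\cite{kang}. The closest later work is by Liao and Zhang \cite{lz1,lz2}. They
use the greedy construction of covering arrays for uniform i.i.d.\ sources on
a finite alphabet $\cX$, and obtain $\E[T]\le|\cX|^k$ and
$R^*<k\log|\cX|+\log(e)+1$. Their constant is better than ours in that case.
Our codebook is a weighted version of theirs, and $\E[q(\bX)T]\le1$ extends
their estimate to all sources and all mixtures. A related entropy guarantee
for greedy coloring of perfect graphs is given in \cite{cardinal}.

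The parts of the message format are classical. Prefixing a binary expansion by
its length is due to Elias \cite{elias}, the header is a Golomb-Rice code
\cite{golomb}, and a minimum label length is used in exponential-Golomb codes
\cite{teuhola}. Merhav \cite{merhav} studies a Golomb-coded length header for
heavy-tailed distributions on the integers. Our observation is that this
format already attains the constants in both \eqref{eq:old1} and
\eqref{eq:old2}.

The reduction of finite de Finetti theorems to urns, and the use of the
likelihood ratio of the two sampling schemes, go back to Freedman
\cite{freedman} and Diaconis and Freedman \cite{df}. The alphabet-free
pointwise bound comes from \cite{freedman}; see also \cite{say,gjk}. For two
symbols and samples of up to about half the urn, D\"umbgen, Samworth, and
Wellner \cite{dsw} determine the largest likelihood ratio exactly. For any
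finite alphabet and an urn of $d$ balls, a pointwise bound with error
$|\cX|k/d$ is part of a quantum de Finetti theorem of Ye, Bergh, and Datta
\cite{ybd}. Pointwise domination is thus a known form of the result. What we
add is the sorting argument and a single constant that covers every case in
\cite{say}. For a fixed alphabet and $k\ll d$, Stam's inequality \cite{stam}
gives a smaller KL divergence, of order $k^2/d^2$ \cite{jgk}. We do not
recover that rate, and the theorems proved here do not require it.

\subsection{Main Contributions}

\subsubsection{Coding for Downlink Massive Random Access}
One calculation proves \eqref{eq:old1} and \eqref{eq:old2} for finite or
countable alphabets, with $3$ in place of $4$ in \eqref{eq:old2}. The entropy
of the index is never estimated, and the separate argument for
\eqref{eq:old2} is replaced by a choice of $b$.

\subsubsection{Finite de Finetti Theorem}
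One counting argument proves the three divergence bounds of \cite{say}. It
replaces the collision count, the method of types, and the appeal to
\cite{hm}.

The proofs use none of the cited results. The converse bounds in \cite{say}
are separate statements and are not revisited.

\subsection{Paper Organization and Notation}

Section \ref{sec:coding} describes the code and states the achievability
results, and Section \ref{sec:finetti} deduces the finite de Finetti theorem.
Section \ref{sec:conclusions} concludes. The two proofs are in Appendices
\ref{app:coding} and \ref{app:urn}.

Logarithms are to base $2$. We write $[n]=\{1,\dots,n\}$ and
$d^{\underline{k}}=d(d-1)\cdots(d-k+1)$, and $\mathbbm{1}(\cdot)$ is the
indicator of an event. Empty products equal one.

\section{Coding for Downlink Massive Random Access}
\label{sec:coding}

\subsection{Problem Formulation}

The model is that of \cite{say}. Let $\cX$ be finite or countable, and let
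$1\le k\le n$. The sources $\bX\in\cX^k$ have an exchangeable distribution $p$
of finite entropy. The activity pattern $\bA$ is a random list of $k$ distinct
elements of $[n]$, independent of $\bX$.

A code consists of an encoder $f$, which maps source-activity pairs
$(\bx,\ba)$ into a prefix-free set of binary strings, and a decoder $\psi_v$
for each user $v\in[n]$. It must satisfy
\begin{equation}
\label{eq:correct}
\psi_{a_i}(f(\bx,\ba))=x_i \quad\text{for all } (\bx,\ba) \text{ and all } i\in[k].
\end{equation}
The optimal common message length $R^*$ is the infimum, over all codes, of the
expected length of $f(\bX,\bA)$.

Let $\mathcal{Q}$ denote the set of i.i.d.\ mixtures on $\cX^k$, namely the
distributions
\begin{equation}
\label{eq:mixture}
q(\bx)=\int\prod_{i=1}^k q(x_i|\theta)\,\mu(d\theta),
\end{equation}
where $\mu$ is a probability measure.

\subsection{Codebook Construction}

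A vector $\bc\in\cX^n$ \emph{matches} $(\bx,\ba)$ if $c_{a_i}=x_i$ for all
$i\in[k]$. Given a codebook $(\bc^{(1)},\bc^{(2)},\cdots)$, let $T$ be the
index of the first codeword that matches $(\bX,\bA)$, with $T=\infty$ if there
is none. An active user $v$ who learns $T$ recovers its source as $c^{(T)}_v$.

\begin{defn}[Greedy Codebook]
\label{def:greedy}
Fix $q\in\mathcal{Q}$. The codewords are chosen in order. Once the first $t-1$
are fixed, so is the event $\{T\ge t\}$, and $\bc^{(t)}$ is taken to be any
vector for which
\begin{equation}
\label{eq:greedy}
\Pr(T=t)\ge\E\left[q(\bX)\,\mathbbm{1}(T\ge t)\right].
\end{equation}
\end{defn}

To see that such a vector exists, draw $\theta\sim\mu$ and then $n$ i.i.d.\
entries from $q(\cdot|\theta)$, independently of $(\bX,\bA)$. Since the $a_i$
are distinct, this random vector matches any given $(\bx,\ba)$ with
probability $q(\bx)$. If it is used as $\bc^{(t)}$, the average of the left
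side of \eqref{eq:greedy} equals the right side. Some realization is at least
as good as the average.

\begin{defn}[Common Message]
\label{def:message}
Fix integers $b,r\ge0$. The \emph{label} of $T$ is the binary expansion of
$T+2^b-1$ without its leading one. Its length is
\begin{equation}
\label{eq:L}
L=\lfloor\log(T+2^b-1)\rfloor\ge b.
\end{equation}
The message consists of
\begin{enumerate}
\item $\lfloor(L-b)/2^r\rfloor$ ones followed by a zero;
\item the remainder of $L-b$ modulo $2^r$, in $r$ bits;
\item the label.
\end{enumerate}
The first two parts form the \emph{header}.
\end{defn}

Reading from the left, a user obtains $L$ from the header and then $T$ from
the next $L$ bits. The messages are therefore prefix-free.

\subsection{Achievable Common Message Length}

\begin{thm}
\label{thm:main}
Let $q\in\mathcal{Q}$ be such that $C=H(\bX)+D(p\|q)$ is finite. Then, for
every $n\ge k$,
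\begin{equation}
\label{eq:main1}
R^*<C+\log(C+1)+2
\end{equation}
and
\begin{equation}
\label{eq:main2}
R^*<C+\log\left(\log\frac{\qmax}{\qmin}+2\right)+3,
\end{equation}
where $\qmax=\sup_{\bx:p(\bx)>0}q(\bx)$ and $\qmin=\inf_{\bx:p(\bx)>0}q(\bx)$.
The right side of \eqref{eq:main2} is infinite if $\qmin=0$.
\end{thm}

\begin{IEEEproof}
The proof is given in Appendix \ref{app:coding}.
\end{IEEEproof}

Minimizing over $q$ gives \cite[Theorem 1]{say}, with one bit to spare in the
second bound. In both bounds, $C$ pays for the label and the logarithmic term
pays for announcing its length. Discarding the labels shorter than
$\lfloor\log(1/\qmax)\rfloor$ adds at most one bit to our estimate of the
label length. In return, the header has to describe only the excess over this
minimum.

\begin{cor}
\label{cor:iid}
If $p$ is an i.i.d.\ mixture, then \eqref{eq:main1} and \eqref{eq:main2} hold
with $q=p$ and $C=H(\bX)$. In particular, the overhead is $O(\log k)$ for
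i.i.d.\ sources with a fixed marginal, and is less than four bits for uniform
i.i.d.\ sources.
\end{cor}

\begin{IEEEproof}
Set $q=p$ in Theorem \ref{thm:main}. For i.i.d.\ sources $C=kH(X_1)$, and for
uniform ones $\qmax=\qmin$.
\end{IEEEproof}

\subsection{Coding for Exchangeable Sources}

The sources are \emph{$d$-extendable} if they are distributed as the first $k$
terms of an exchangeable sequence $(X_1,\cdots,X_d)$. We allow $d=k$, so that
every exchangeable source is covered. The following mixture is the one used in
\cite{df} and in the urn codebooks of \cite{say}.

\begin{defn}[Urn Mixture]
\label{def:urn}
Place $d$ balls marked $X_1,\cdots,X_d$ in an urn. The \emph{urn mixture}
$q\in\mathcal{Q}$ is the distribution of $k$ draws with replacement from this
random urn.
\end{defn}

\begin{thm}
\label{thm:urn}
Let $p$ be $d$-extendable with $d\ge k$, let $q$ be the urn mixture, and put
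$s=\min\{k,|\cX|\}$. Then, for all $\bx\in\cX^k$,
\begin{equation}
\label{eq:domination}
p(\bx)\le\Gamma\,q(\bx),\qquad\text{where }\ \Gamma=\prod_{j=1}^{s-1}\frac{d}{d-k+j}.
\end{equation}
Hence $D(p\|q)\le\log\Gamma$. The constant satisfies
\begin{equation}
\label{eq:gamma1}
\Gamma\le\frac{d^k}{d^{\underline{k}}},
\end{equation}
and, if $\cX$ is finite,
\begin{equation}
\label{eq:gamma2}
\Gamma\le
\begin{cases}
k^{|\cX|-1} & \text{if } d=k,\\[2pt]
\left(\dfrac{d-1}{d-k}\right)^{|\cX|-1} & \text{if } d>k.
\end{cases}
\end{equation}
\end{thm}

\begin{IEEEproof}
The proof is given in Appendix \ref{app:urn}.
\end{IEEEproof}

\begin{cor}
\label{cor:exch}
For $d$-extendable sources and every $n\ge k$,
\begin{equation}
R^*<H(\bX)+\log\Gamma+\log\big(H(\bX)+\log\Gamma+1\big)+2.
\end{equation}
For arbitrary exchangeable sources one may take $d=k$, and then
\begin{equation}
\log\Gamma\le\min\{k\log(e),\ (|\cX|-1)\log(k)\}.
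\end{equation}
\end{cor}

\begin{IEEEproof}
Apply \eqref{eq:main1} to the urn mixture, for which
$C\le H(\bX)+\log\Gamma$. For $d=k$, use \eqref{eq:gamma1},
\eqref{eq:gamma2}, and $k^k/k!<e^k$.
\end{IEEEproof}

Theorem \ref{thm:urn} and Corollary \ref{cor:exch} contain Theorems 2 and 3
and Corollaries 2 and 3 of \cite{say}.

\subsection{Random Number of Active Users}

The codebook analysis uses only that a random vector matches $(\bx,\ba)$ with
probability $q(\bx)$. It does not require $\bx$ to have a fixed length.
Suppose that a random number $K\in[n]$ of users are active and that, given
$K$, the sources are i.i.d.\ with a fixed marginal $p_1$ of finite entropy. A
vector with i.i.d.\ $p_1$ entries matches with probability
$q(\bx)=\prod_i p_1(x_i)$, so $C=\E[K]H(p_1)$. The proof of \eqref{eq:main1}
applies unchanged and gives
\begin{equation}
R^*<\E[K]H(p_1)+\log\big(\E[K]H(p_1)+1\big)+2,
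\end{equation}
which is \cite[Theorem 4]{say}.

\section{Finite de Finetti Theorem}
\label{sec:finetti}

Theorem \ref{thm:urn} makes no reference to coding. It yields
\cite[Theorem 5]{say} in the following form, where $(|\cX|-1)\log(k)$ replaces
the original $|\cX|\log(k+1)$.

\begin{thm}
\label{thm:finetti}
Let $(X_1,\cdots,X_d)$ be exchangeable on a finite or countable alphabet
$\cX$, and let $p$ be the distribution of its first $k\le d$ terms, with no
assumption on its entropy. There is an i.i.d.\ mixture $q$ such that
\begin{equation}
\label{eq:finetti1}
D(p\|q)\le\log\frac{d^k}{d^{\underline{k}}},
\end{equation}
which is less than $k\log(e)$ when $d=k$. If $\cX$ is finite, the same $q$
satisfies
\begin{equation}
\label{eq:finetti2}
D(p\|q)\le
\begin{cases}
(|\cX|-1)\log(k) & \text{if } d=k,\\[2pt]
(|\cX|-1)\log\dfrac{d-1}{d-k} & \text{if } d>k.
\end{cases}
\end{equation}
\end{thm}

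\begin{IEEEproof}
Let $q$ be the urn mixture. The proof of Theorem \ref{thm:urn} does not involve
$H(\bX)$, so it applies here. Take logarithms in \eqref{eq:gamma1} and
\eqref{eq:gamma2}, and use $k^k/k!<e^k$.
\end{IEEEproof}

Thus the divergence vanishes when $k^2/d\to0$, and on a fixed finite alphabet
it vanishes when $k/d\to0$. By the examples in \cite{df} and Pinsker's
inequality, these conditions cannot be weakened in general.

\begin{remark}
The total variation bounds of \cite{df} for discrete alphabets follow as well.
Since $1/\Gamma=\prod_{j=1}^{s-1}\big(1-\frac{k-j}{d}\big)$, inequality
\eqref{eq:domination} gives
\begin{align}
\frac12\sum_{\bx}|p(\bx)-q(\bx)|&\le1-\frac1\Gamma\le\sum_{j=1}^{s-1}\frac{k-j}{d}\nonumber\\
&\le\min\left\{\frac{k(k-1)}{2d},\ \frac{|\cX|k}{d}\right\}.
\end{align}
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

The achievability results of Song, Attiah, and Yu rest on two elementary
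facts. A greedy codebook satisfies $\E[q(\bX)T]\le1$, and counting the bits of
a length-prefixed label turns this into both bounds on the common message
length. The fractions left in an urn cannot all stay close to one, and sorting
them gives all three finite de Finetti bounds.

\appendices

\section{Proof of Theorem \ref{thm:main}}
\label{app:coding}

Use the codebook and the message of Definitions \ref{def:greedy} and
\ref{def:message}. Since $T=\sum_{t\ge1}\mathbbm{1}(T\ge t)$, summing
\eqref{eq:greedy} over $t$ gives
\begin{equation}
\label{eq:key}
\E[q(\bX)T]\le1.
\end{equation}
As $C<\infty$, we have $q(\bX)>0$ almost surely, so $T$ is finite almost
surely. By \eqref{eq:L}, Jensen's inequality, and \eqref{eq:key},
\begin{align}
\E[L]&\le C+\E\left[\log\big(q(\bX)(T+2^b-1)\big)\right]\nonumber\\
&\le C+\log\big(1+(2^b-1)\qmax\big). \label{eq:label}
\end{align}

Let $B\ge1$ be any number with $\E[L]-b<B$, and choose $r$ so that $u=B/2^r$
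lies in $[1,2)$. The expected length of the header is at most
\begin{equation}
\frac{\E[L]-b}{2^r}+1+r<u+1+r\le\log(B)+2,
\end{equation}
because $u-1\le\log(u)$ on $[1,2]$ by concavity. Adding the label, we obtain
\begin{equation}
\label{eq:total}
R^*<\E[L]+\log(B)+2.
\end{equation}

Condition \eqref{eq:correct} also concerns pairs of probability zero, which
may have no matching codeword. To serve them, pick $t$ with $\Pr(T=t)$ smaller
than the slack in the header estimate, and append a zero to the message for
$t$. That message with a one appended is then free. For an unmatched pair,
send it, followed by the unary index of a matching vector in a fixed
enumeration of the countable set $\cX^n$. The code stays prefix-free, and
\eqref{eq:total} still holds.

\subsection{Proof of (\ref{eq:main1})}

Take $b=0$. Then \eqref{eq:label} reads $\E[L]\le C$, and \eqref{eq:total}
with $B=C+1$ gives \eqref{eq:main1}.

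\subsection{Proof of (\ref{eq:main2})}

We may assume $\qmin>0$. Take $b=\lfloor\log(1/\qmax)\rfloor$. Then
$2^b\qmax\le1$, so \eqref{eq:label} gives $\E[L]\le C+1$. Since
$C\le\log(1/\qmin)$ and $b>\log(1/\qmax)-1$,
\begin{equation}
\E[L]-b<\log\frac{\qmax}{\qmin}+2.
\end{equation}
Using the right side as $B$ in \eqref{eq:total} gives \eqref{eq:main2}.

\section{Proof of Theorem \ref{thm:urn}}
\label{app:urn}

By exchangeability, $k$ draws \emph{without} replacement from the random urn of
Definition \ref{def:urn} have distribution $p$. Fix the contents of the urn,
and let $h(\bx)$ and $m(\bx)$ be the probabilities of drawing the sequence
$\bx$ without and with replacement. It suffices to show
$h(\bx)\le\Gamma m(\bx)$, since averaging over the contents then gives
\eqref{eq:domination}.

Assume $h(\bx)>0$, and let $N(y)$ be the number of balls marked $y$. When
$\bx$ is drawn without replacement, let $\phi_i\in(0,1]$ be the fraction of
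the $N(x_i)$ balls marked $x_i$ that remain just before the $i$th draw. Then
\begin{equation}
\label{eq:ratio}
\frac{h(\bx)}{m(\bx)}
=\frac{\prod_{i}\phi_iN(x_i)\,/\,d^{\underline{k}}}{\prod_{i}N(x_i)\,/\,d^k}
=\frac{1}{d^{\underline{k}}}\prod_{i=1}^k(d\phi_i).
\end{equation}

Successive draws of a symbol $y$ produce the fractions
$1,\ 1-\frac{1}{N(y)},\ 1-\frac{2}{N(y)},\cdots$. For any $\phi\le1$, at most
$1+(1-\phi)N(y)$ of these are at least $\phi$. No more than $s$ distinct
symbols occur in $\bx$, and their numbers $N(y)$ add up to at most $d$. So at
most $s+(1-\phi)d$ of all the fractions are at least $\phi$. Applying this to
the $j$th largest fraction $\phi_{(j)}$ gives $j\le s+(1-\phi_{(j)})d$, that
is,
\begin{equation}
\label{eq:sorted}
d\phi_{(j)}\le d-(j-s).
\end{equation}
In \eqref{eq:ratio}, use $d\phi_{(j)}\le d$ for $j<s$ and \eqref{eq:sorted}
for $j\ge s$. This yields
\begin{equation}
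\frac{h(\bx)}{m(\bx)}\le d^{s-1}\,\frac{d(d-1)\cdots(d-k+s)}{d(d-1)\cdots(d-k+1)}=\Gamma,
\end{equation}
which proves \eqref{eq:domination}.

Finally, for $1\le j\le k-1$, the factor $\frac{d}{d-k+j}$ lies between $1$
and $\frac{d}{d-k+1}$. Extending the product that defines $\Gamma$ up to
$j=k-1$ gives \eqref{eq:gamma1}. Bounding each factor by $\frac{d}{d-k+1}$,
which equals $k$ if $d=k$ and is at most $\frac{d-1}{d-k}$ if $d>k$, gives
\eqref{eq:gamma2}.

\end{document}
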